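\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\TT}{\mathrm{TT}}

\title{Asymptotically Optimal Rounding for Multiway Cut\\ in Hypergraphs of Bounded Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In Hypergraph Multiway Cut we are given a weighted hypergraph with $k$ terminals, and we must separate the terminals by cutting hyperedges of minimum total weight. The rank $r$ is the size of the largest hyperedge, so $r=2$ is Multiway Cut. For arbitrary $k$ and every $r\ge4$, the best known approximation ratio was $2$, while the best hardness bound under the Unique Games Conjecture is $2-\frac2r$. We show that the hardness bound is correct up to $O(r^{-2})$. We obtain a ratio of $2-\frac{2}{r+100}$ for every $r$, and a ratio of $2-\frac2r+\frac{2+o(1)}{r^2}$ as $r\to\infty$. The same bounds hold for Node-Weighted Multiway Cut in graphs of maximum degree $r$.

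We also prove that, with sufficiently many terminals, no distribution over the side-parallel cuts (sparcs) of Karger, Klein, Stein, Thorup, and Young has a ratio below $2-\frac2r+\frac{3-o(1)}{r^2}$. Hence sparcs do not suffice for optimal rounding once the rank is large. The corresponding question for graphs remains open.
\end{abstract}

\section{Introduction}

An instance of \emph{Hypergraph Multiway Cut} consists of a hypergraph $H=(V,E,w)$ with nonnegative weights, and $k$ vertices called \emph{terminals}. A solution assigns every vertex to a terminal, with each terminal assigned to itself. A hyperedge is \emph{cut} if its vertices are not all assigned to the same terminal, and we wish to minimize the weight of the cut hyperedges. The \emph{rank} of $H$ is the size of its largest hyperedge.

Rank $2$ gives the Multiway Cut problem~\cite{DJPSY94}. Under the Unique Games Conjecture (UGC), its best approximation ratio for arbitrary $k$ is only known to lie between $1.2325$~\cite{CM26} and $1.2787$~\cite{BHPZ26a}. For rank $r\ge4$ the known bounds were $2-\frac2r$~\cite{EVW13} and $2$~\cite{GVY04,CE11}. Our first result nearly closes the latter gap for large $r$.

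\begin{theorem}\label{thm:all}
For every $r\ge2$, Hypergraph Multiway Cut of rank $r$, with an arbitrary number of terminals, has a randomized polynomial-time $\left(2-\frac{2}{r+100}\right)$-approximation algorithm.
\end{theorem}

Under UGC this ratio is within $200/r^2$ of the best possible. A more careful rounding scheme reduces the second-order term.

\begin{theorem}\label{thm:refined}
Hypergraph Multiway Cut of rank $r$, with an arbitrary number of terminals, has a randomized polynomial-time approximation algorithm of ratio
\[2-\frac2r+\frac{2+o(1)}{r^2}\qquad(r\to\infty).\]
\end{theorem}

\begin{corollary}\label{cor:threshold}
Assume UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For an arbitrary number of terminals, the approximation threshold is $2-\frac2r+O(r^{-2})$ both for Hypergraph Multiway Cut of rank $r$ and for Node-Weighted Multiway Cut in graphs of maximum degree $r$.
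\end{corollary}

Both algorithms embed the vertices in a simplex using a linear program, and then cut the simplex at random. The second-order term is of interest because it reveals which cuts are needed. Karger et al.~\cite{KKSTY04} introduced \emph{side-parallel cuts (sparcs)} and showed that they give an optimal rounding scheme for graphs with three terminals. Brakensiek, Huang, Potechin, and Zwick~\cite[Section~7]{BHPZ26a} ask whether sparcs suffice for graphs with more terminals. For hypergraphs of large rank the answer is no.

\begin{theorem}\label{thm:sparc}
If $k\ge r^4$, then every rounding scheme that uses only sparcs has, at rank $r$, a ratio of at least
\[2-\frac2r+\frac3{r^2}-O(r^{-5/2}).\]
For all large $r$, this is strictly worse than the ratio of the rounding scheme behind Theorem~\ref{thm:refined}.
\end{theorem}

We stress that we do not improve either bound for graphs, and that we do not settle the sparc question for $r=2$.

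\subsection{Previous Work}

\begin{table}[t]
\centering
\begin{tabular}{lll}
Ratio & Paper & Type of result\\[2pt]\hline\noalign{\vskip4pt}
$2$ & \cite{GVY04,OFN12} & Algorithm\\[2pt]
$1+\frac12+\dots+\frac1r$ & \cite{CE11} & Algorithm\\[2pt]
$2-2/r$ & \cite{EVW13} & Hardness under UGC\\[2pt]\hline\noalign{\vskip4pt}
$2-2/(r+100)$ & Here & Algorithm\\[2pt]
$2-2/r+(2+o(1))/r^2$ & Here & Algorithm\\[2pt]
$2-2/r+(3-o(1))/r^2$ & Here & Lower bound for sparcs
\end{tabular}
\caption{Hypergraph Multiway Cut of rank $r$ with an arbitrary number of terminals.}
\end{table}

For graphs, C\u{a}linescu, Karloff, and Rabani~\cite{CKR00} introduced the simplex relaxation and obtained a ratio of $\frac32-\frac1k$. Their Single Threshold (ST) scheme uses one random threshold and a random order of the terminals. For $k=3$ the integrality ratio is $\frac{12}{11}$~\cite{KKSTY04,CCT06}. Better schemes for general $k$ were found in~\cite{KKSTY04,BNS18,SV14,BSW21}. The ratio $1.2787$ of~\cite{BHPZ26a}, which was the starting point of this work, comes from a mixture of hundreds of basic schemes. Recent flow arguments give lower bounds of $1.22232$~\cite{BHPZ26b} and $1.2325$~\cite{CM26} on the integrality ratio. Under UGC these are also hardness results~\cite{MNRS08}.

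Garg, Vazirani, and Yannakakis~\cite{GVY04} obtained a ratio of $2-\frac2k$ for Node-Weighted Multiway Cut, which is equivalent to Hypergraph Multiway Cut (see~\cite{OFN12}). Chekuri and Ene~\cite{CE11} rounded a simplex relaxation of the hypergraph problem and obtained $\min\{2-\frac2k,\,1+\frac12+\dots+\frac1r\}$. For unbounded $k$ this is below $2$ only if $r\le3$. Ene, Vondr\'ak, and Wu~\cite{EVW13} proved that $2-\frac2k$ is optimal under UGC. Their instances have rank $k$, which gives the lower bound $2-\frac2r$ (see Appendix~\ref{app:LP}).

\subsection{Our Contributions and Techniques}

The relaxation gives each hyperedge a length $\ell$, defined in Section~\ref{sec:rounding}. To achieve the ratio $2-2\kappa$, we must leave each hyperedge of length $\frac12$ uncut with probability at least $\kappa$. The main example is the \emph{star}
\[S=\{\be_1\}\cup\{\tfrac12(\be_1+\be_j): 2\le j\le r\},\]
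where $\be_j$ is the $j$-th vertex of the simplex.

\subsubsection{Two Thresholds}

An ST cut with a threshold above $\frac12$ always cuts $S$. With a threshold below $\frac12$ it leaves $S$ uncut with probability $\frac1r$, which is what we need. Using such low thresholds almost always, however, is too expensive on short hyperedges.

The star survives because of a single terminal, the one that comes first in the random order. It is therefore enough to offer a low threshold to a small random fraction of the terminals. As long as this fraction is much larger than $\frac1r$, the star still survives with probability close to $\frac1r$, while short hyperedges are hardly affected. Theorem~\ref{thm:all} uses a continuous mixture of such cuts, in the spirit of the meta rounding schemes suggested in~\cite{BHPZ26a}. Non-uniform single thresholds~\cite{BNS18,SV14} and independent choices for the terminals~\cite{KKSTY04} are familiar from the graph case.

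\subsubsection{Gated Cuts}

Another family of hyperedges forces about a $\frac2r$ fraction of the cuts to ignore a coordinate equal to $\frac12$ when the remaining mass of the point is spread thinly. A sparc that ignores such a coordinate also ignores it at the midpoints of $S$. Theorem~\ref{thm:sparc} shows that sparcs cannot avoid most of the resulting loss.

To prove Theorem~\ref{thm:refined} we tell the two kinds of points apart using a \emph{gate}, which is a condition on the sum of the two largest coordinates. Cuts whose boundaries involve several coordinates were used for graphs in~\cite{BNS18,BSW21}, but they were not known to be better than the best sparcs.

\subsection{Related Work}

The special case in which every hyperedge contains a terminal is essentially Edge-Colored Clustering. For that problem Veldt~\cite{V23} obtained an optimal rounding scheme, whose ratio is $2-\frac2r$ in our notation. Much of our work goes into protecting hyperedges that contain no terminal at the same time.

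\subsection{Organization}

Section~\ref{sec:rounding} defines our cuts and proves the basic estimates. Section~\ref{sec:new} presents the two mixtures and proves Theorems~\ref{thm:all} and~\ref{thm:refined}. Section~\ref{sec:sparc} proves Theorem~\ref{thm:sparc}, and Section~\ref{sec:concl} lists open problems. The relaxation and the proof of Corollary~\ref{cor:threshold} are in the appendix. No proof relies on a computer.

\section{Rounding Schemes and Their Analysis}\label{sec:rounding}

Let $\Delta_k=\{\bu\in\mathbb{R}^k_{\ge0}:\sum_a u_a=1\}$. A \emph{cut} is a map $\Delta_k\to[k]$ that sends $\be_a$ to $a$ for every $a$, and a \emph{rounding scheme} is a distribution over cuts. From now on a hyperedge is a finite set $e\subset\Delta_k$. Its \emph{length} is
\[\ell(e)=1-\sum_{a=1}^k\min_{\bu\in e}u_a .\]
A scheme has \emph{ratio $\alpha$ at rank $r$} if it cuts every hyperedge $e$ with at most $r$ points with probability at most $\alpha\,\ell(e)$. Such a scheme gives an $\alpha$-approximation in expectation (Appendix~\ref{app:LP}). We write $u_{(1)}\ge u_{(2)}$ for the two largest coordinates of $\bu$, and $v_+=\max\{v,0\}$.

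\subsection{Two Thresholds (TT)}

\begin{definition}
Let $\frac13<\theta\le\min\{t,\frac12\}$, $t\le1$, and $p,\gamma\in[0,1]$. The scheme $\TT(t,\theta,p,\gamma)$ orders the terminals uniformly at random and declares each terminal \emph{eager} independently with probability $p$. It assigns a point $\bu$ as follows.
\begin{enumerate}
\item If $u_a\ge t$ for some terminal $a$, assign $\bu$ to the first such terminal.
\item Otherwise, if $u_{(1)}+u_{(2)}\ge\gamma$ and $u_a\ge\theta$ for some eager terminal $a$, assign $\bu$ to the first such terminal.
\item Otherwise, assign $\bu$ to a fixed default terminal.
\end{enumerate}
We say that $\bu$ \emph{passes the gate} if $u_{(1)}+u_{(2)}\ge\gamma$.
\end{definition}

Step~1 assigns $\be_a$ to $a$, so the result is a cut. The identity of the default terminal plays no role below.

\begin{definition}
A \emph{standard mixture} draws $t$ from the probability density
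\[\varphi(t)=\begin{cases}6/5& \frac13<t\le\frac23,\\ 9/5&\frac23<t\le1,\end{cases}\]
and applies $\TT(t,\theta(t),p(t),0)$. For $t\le\frac12$ we require $\theta(t)=t$ and $p(t)=1$, so that Step~2 assigns no point. For $t>\frac12$ the functions $\theta$ and $p$ will be specified later. We write $z=1-t$.
\end{definition}

Fix a hyperedge $e$ with at most $r$ points and length $\ell$. Let $b_a$ and $M_a$ be the minimum and the maximum of $u_a$ over $e$. Rename the terminals so that $\beta=b_1$ is the largest of the $b_a$. Put
\[x=\tfrac12-\ell,\qquad y=\sum_{a\ne1}b_a,\qquad d=(\tfrac12-\beta)_+,\qquad n(\theta)=|\{a:M_a\ge\theta\}| .\]
Then $\beta=\frac12+x-y$ and $d=(y-x)_+$. Every point of $e$ is obtained from $(b_a)$ by adding a nonnegative vector of total mass $\ell$. Hence
\begin{equation}\label{eq:M}
M_a\le b_a+\ell\le1-y\quad\text{for all }a,\qquad M_a\le1-\beta\quad\text{for }a\ne1 .
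\end{equation}

\subsection{Short Hyperedges}

Say that Step~1 \emph{splits} $e$ unless it assigns all points of $e$ to one terminal or assigns none of them. If $e$ is cut, then one of the following happens:
\begin{itemize}
\item Step~1 splits $e$;
\item some but not all points of $e$ pass the gate;
\item $\theta<t$, and some eager terminal $a$ has $\theta\in(b_a,M_a]$.
\end{itemize}

\begin{lemma}\label{lem:short}
Suppose that $\ell\le\frac13$, and let $\lambda_a$ be the length of the interval $(b_a,M_a]\cap(\frac13,1]$. Then $\sum_a\lambda_a\le2\ell$. In a standard mixture, Step~1 splits $e$ with probability at most $\frac95\ell$.
\end{lemma}

\begin{proof}
We have $\lambda_a\le\ell$, and $\lambda_a\le b_a+\ell-\frac13$ whenever $\lambda_a>0$. If at most two of the $\lambda_a$ are positive, the first claim is clear. Otherwise their sum is at most $(1-\ell)+3(\ell-\frac13)=2\ell$.

Let $L=\min\{\ell,(\frac23-\beta)_+\}$. If $t>\beta+\ell$, then Step~1 assigns no point of $e$. The probability that $t\in(\beta,\beta+\ell]$ is at most $\frac65L+\frac95(\ell-L)$.

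It remains to consider $t\le\beta$, which requires $\beta>\frac13$. Step~1 can then split $e$ only if some $a\ne1$ with $t\in(b_a,M_a]$ precedes terminal~1. By~\eqref{eq:M} such a $t$ is at most $\frac23$. So this case contributes at most $\frac12\cdot\frac65\sum_{a\ne1}\lambda_a$.

We claim that $\sum_{a\ne1}\lambda_a\le L$. If only one term is positive, this follows from~\eqref{eq:M}. If at least two are positive, their sum is at most $y+2(\ell-\frac13)=\frac13+\ell-\beta\le L$. The total probability is thus at most $\frac65L+\frac95(\ell-L)+\frac35L=\frac95\ell$.
\end{proof}

\subsection{Long Hyperedges}

Assume now that $\ell>\frac13$, so that $x<\frac16$ and $y<\frac23$. Let $U$ be the probability that $e$ is not cut. For $\alpha=2-2\kappa\in[1,2]$, the desired inequality $1-U\le\alpha\ell$ reads $U\ge\kappa+\alpha x$. It therefore suffices to prove
\begin{equation}\label{eq:goal}
U\ge\kappa+2x\quad\text{if }x>0,\qquad\qquad U\ge\kappa+x\quad\text{if }x\le0 .
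\end{equation}
We use two disjoint events on which $e$ is not cut. The \emph{leader wins} if Steps~1 and~2 assign all of $e$ to terminal~1. The \emph{default wins} if all of $e$ reaches Step~3.

Call the parameters $(t,\theta,p,\gamma)$ \emph{good} if $\theta\le\beta$, all points of $e$ pass the gate, and either $t>1-\beta$, or $t=\theta$ and $p=1$. In a standard mixture we also speak of good and bad values of $t$.

\begin{lemma}\label{lem:leader}
If the parameters are good, then each point of $e$ has at most one coordinate $a\ne1$ with $u_a\ge\theta$. In particular $n(\theta)\le r+1$. For every integer $N\ge n(\theta)$, the leader wins with probability at least $(1-(1-p)^N)/N$.
\end{lemma}

\begin{proof}
The first claim holds because $u_1\ge\theta>\frac13$. Consider the $n=n(\theta)$ terminals with $M_a\ge\theta$, which include terminal~1. Suppose that terminal~1 is the first eager terminal among them. If $t=\theta$ and $p=1$, it gets every point in Step~1. If $t>1-\beta$, no other terminal gets a point in Step~1, by~\eqref{eq:M}, and terminal~1 gets all remaining points in Step~2. By symmetry the supposed event has probability
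\[\frac{1-(1-p)^n}{n}=\int_0^p(1-v)^{n-1}\,dv,\]
which is nonincreasing in $n$.
\end{proof}

\begin{lemma}\label{lem:gain}
Consider a standard mixture, and let $0\le h(t)\le c\le1$. Suppose that, given any good $t$, the leader wins with probability at least $h(t)$. Then the leader wins with probability at least
\[\E\bigl[h(t)\,\mathbf 1_{t\text{ good}}\bigr]+G,\qquad\text{where}\quad G=\tfrac65\Bigl((1-c)(2x-y)-\tfrac y2\Bigr)_+ .\]
\end{lemma}

\begin{proof}
We may assume that $\beta-\ell=2x-y$ is positive, since otherwise $G=0$. Every $t\in(\ell,\beta]$ is good. Given such a $t$, the leader wins unless one of the $m(t)$ terminals $a\ne1$ with $M_a\ge t$ precedes terminal~1. The probability of winning therefore exceeds $h(t)$ by at least $(1-c-m(t)/2)_+$. Now integrate, using $\varphi\ge\frac65$ and $\int_\ell^\beta m(t)\,dt\le\sum_{a\ne1}(M_a-\ell)_+\le y$.
\end{proof}

\begin{lemma}\label{lem:default}
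If $t>\max_aM_a$, and in particular if $z<y$, then the default wins with probability at least $(1-p)^{n(\theta)}$. Moreover, for $\theta=\frac12-\delta>\frac13$:
\begin{enumerate}
\item[(a)] $n(\theta)\le2r$;
\item[(b)] $n(\theta)\le1+y/(x-\delta)$ if $x>\delta$;
\item[(c)] $n(\theta)\le r+3$ if $\theta\ge0.45$ and $\ell\le0.51$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t>\max_aM_a$, the default wins whenever none of the $n(\theta)$ terminals with $M_a\ge\theta$ is eager. A point has at most two coordinates that are at least $\theta$, which gives (a). If $M_a\ge\theta$, then $b_a\ge\theta-\ell=x-\delta$, which gives (b).

For (c), call a terminal $a$ heavy if $b_a\ge0.19$. There are at most three heavy terminals, as $\sum_ab_a<\frac23$. If a point has $u_a,u_{a'}\ge\theta$, then $b_a+b_{a'}\ge2\theta-\ell\ge0.39$, so $a$ or $a'$ is heavy. Each point thus contributes at most one terminal that is not heavy.
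\end{proof}

\section{The New Rounding Schemes}\label{sec:new}

\subsection{One Scheme for All Ranks}

Consider the standard mixture with
\[\theta=\frac12-\frac z3,\qquad p=\frac z{20}\qquad\text{for }0\le z<\tfrac12 .\]
It depends on neither $r$ nor $k$.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\kappa=1/(r+100)$. We show that the scheme has ratio $2-2\kappa$ at rank $r$.

\smallskip\noindent\emph{Short hyperedges.} Let $\ell\le\frac13$. For $t>\frac12$ we have $z\varphi(t)\le\frac35$. So on this range, the density of $\theta$ multiplied by $p$ is at most $3\cdot\frac35\cdot\frac1{20}=0.09$. By Lemma~\ref{lem:short}, $e$ is cut with probability at most $1.8\,\ell+0.09\cdot2\ell=1.98\,\ell\le(2-2\kappa)\ell$.

\smallskip\noindent\emph{The leader.} From now on let $\ell>\frac13$. Put $N=r+28\ge30$ and $h(t)=(1-(1-p)^N)/N\le\frac1{30}$. The range $t>\frac12$ has probability $\frac45$, and $\varphi\le\frac95$. With $A=N/45$ we get
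\[\E(1-p)^N\le\frac95\int_0^{4/9}e^{-Nz/20}\,dz=\frac45\cdot\frac{1-e^{-A}}{A}\le\frac{4/5}{1+A/2}\le\frac{72}{N+72}.\]
Hence $\E h\ge1/(N+72)=\kappa$.

If $t$ is bad, then $|t-\frac12|\le d$ or $z<3d$. For $d\le\frac16$ this has probability at most $(\frac{12}5+\frac{27}5)d\le8d$, and the bound $8d$ is trivial for larger $d$. Let $D$ be the probability that the default wins. Lemmas~\ref{lem:leader} and~\ref{lem:gain}, with $c=\frac1{30}$, give
\[U\ge\kappa-\Lambda+G+D,\qquad \Lambda=\min\{\kappa,\,0.27\,(y-x)_+\},\qquad G=(2.32\,x-1.76\,y)_+ .\]

\smallskip\noindent\emph{The default.} Let $v=\min\{y,\frac13,\frac{10}r\}$. By Lemma~\ref{lem:default}(a),
\[D\ge\frac95\int_0^v\Bigl(1-\frac{rz}{10}\Bigr)dz\ge0.9\,v .\]
Since $0.3\min\{\frac13,\frac{10}r\}\ge\kappa$, it follows that
\begin{equation}\label{eq:loss}
\Lambda\le D/3+0.27\,(-x)_+ .
\end{equation}
This proves~\eqref{eq:goal} for $x\le0$.

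Let $x>0$ and $\zeta=\min\{y,2x\}<\frac13$. For $z<\zeta$, Lemma~\ref{lem:default}(b) gives $n(\theta)\le1+3y/x$. As $\zeta(1+3y/x)\le7y\le\frac{14}3$,
\[D\ge\frac95\int_0^\zeta\Bigl(1-\frac z{20}\Bigl(1+\frac{3y}x\Bigr)\Bigr)dz\ge\frac95\Bigl(1-\frac7{60}\Bigr)\zeta=1.59\,\zeta .\]
We conclude, using~\eqref{eq:loss} in the last line, that
\[G+D-\Lambda\ge\begin{cases}
2.32\,x-0.17\,y& \text{if }y\le x,\\
2.59\,x-0.44\,y& \text{if }x\le y\le\frac43x,\\
0.27\,x+1.32\,y& \text{if }\frac43x\le y\le2x,\\
\frac23D\ge2.12\,x& \text{if }y\ge2x.
\end{cases}\]
In each case this is at least $2x$, which proves~\eqref{eq:goal}.
\end{proof}

\subsection{A Gated Scheme for Large Rank}

Fix $\eps\in(0,1]$. All estimates in this subsection are for $r\to\infty$ with $\eps$ fixed, and they are uniform in $k$ and $e$. Let
\[\eta=r^{-1/2},\qquad\mu=r^{-2/3},\qquad s=r^{-3/4},\qquad g=\frac{1+\eps}{r}.\]
Note that $s=o(\mu)$, $\eta\mu=o(1/r)$ and $(1-s)^{r-1}=o(1/r)$. Put
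\[\psi(n)=\tfrac95\,\mu\,(1-s_0)^n,\]
where $s_0$ is chosen so that $\psi(r)=g$. Then $0<s_0=O(\frac{\log r}r)$. The scheme is as follows.
\begin{itemize}
\item With probability $1-g$, use the standard mixture with
\[(\theta,p)=\begin{cases}(\frac12-\eta z,\;s_0)&0\le z<\mu,\\ (\frac12-z/3,\;s)&\mu\le z<\frac12.\end{cases}\]
We call its cuts with $z<\mu$ the \emph{top cuts}.
\item With probability $g$, use a \emph{gated cut}: draw $z$ uniformly from $[0,\frac14]$ and apply
\[\TT(1-z,\;\tfrac12-z/3,\;s,\;1-z).\]
\end{itemize}

The function $n\psi(n)$ is log-concave. It equals $\frac95-o(1)$ at $n=1/\mu$ and $1+\eps+o(1)$ at $n=r+3$. Therefore
\begin{equation}\label{eq:psi}
\psi(n)\ge1.7\,\mu\quad\text{if }n\le1/\mu,\qquad\qquad\psi(n)\ge\frac{1+\eps/2}{n}\quad\text{if }1/\mu\le n\le r+3 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:refined}]
Let $\kappa=\frac1r-\frac{1+3\eps}{r^2}$. We show that for all large $r$ the scheme has ratio $2-2\kappa$ at rank $r$. Since $\eps$ is arbitrary, the theorem follows.

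Suppose first that $\ell\le\frac13$. In the standard mixture, on the range $t>\frac12$, the density of $\theta$ multiplied by $p$ is $O(s+s_0/\eta)=o(1)$. By Lemma~\ref{lem:short}, this mixture cuts $e$ with probability at most $(1.8+o(1))\ell$. In a gated cut, the parameters $t$, $\theta$ and $\gamma$ have bounded densities. Step~1 splits $e$ only if $t\in(\beta,\beta+\ell]$, and $u_{(1)}+u_{(2)}$ varies by at most $\ell$ over $e$. Together with Lemma~\ref{lem:short}, this shows that a gated cut cuts $e$ with probability $O(\ell)$. As $g=o(1)$, the total probability is $(1.8+o(1))\ell$ at most.

Now let $\ell>\frac13$. We prove~\eqref{eq:goal}. It is trivial if $x<-\frac1r$, so assume that $x\ge-\frac1r$. Let $M=\max_aM_a$.

\medskip\noindent\textbf{Case 1: $x\ge\mu/2$.}
We use only the standard mixture. By Lemma~\ref{lem:gain} with $h=c=0$, the leader wins with probability at least $(2.4x-1.8y)_+$.

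If $z<\min\{y,2x\}$, then $\theta\ge\frac12-\frac23x$, so $n(\theta)\le1+3y/x=O(1/\mu)$. As $p\le s=o(\mu)$, the default then wins with probability $1-o(1)$. Hence
\[U\ge(1-o(1))\bigl((2.4x-1.8y)_++1.8\min\{y,2x\}\bigr)\ge(2.4-o(1))\,x\ge\kappa+2x .\]

\medskip\noindent\textbf{Case 2: $x<\mu/2$ and $M\le1-\mu$.}
Here we count only wins of the default. Let $n=n(\frac12-\eta\mu)\le r+3$. By Lemma~\ref{lem:default}, the top cuts contribute at least $(1-g)\psi(n)$ to $U$. If $n\le1/\mu$, this exceeds $\kappa+\mu$ by~\eqref{eq:psi}, and we are done. So assume that $n>1/\mu$.

Let $y^*=\min\{1,2y\}$. A gated cut has $z<y/2$ with probability $y^*$, and then Step~1 assigns no point of $e$. Suppose that a point passes the gate of such a cut, and let $a,a'$ be its two largest coordinates. Then
\[b_a+b_{a'}\ge1-z-\ell=\beta+y-z>\beta+y/2 ,\]
so $b_a$ and $b_{a'}$ both exceed $y/2$. At most two terminals have $b_a>y/2$. Since $\theta>\frac13$, Step~2 can assign a point only to one of its two largest coordinates. The default therefore wins with probability at least $1-2s$. Adding the contributions of the top and gated cuts, and using~\eqref{eq:psi}, we get
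\[U\ge\Bigl(1+\frac\eps3\Bigr)\Bigl(\frac1n+\frac{y^*}{r+3}\Bigr)\ge\Bigl(1+\frac\eps3\Bigr)\Bigl(\frac1{r+3}+\frac{y^*}{n}\Bigr).\]
The second inequality holds because $y^*\le1$ and $n\le r+3$.

On the other hand, $2y\le1+2x\le1+\mu$, so $2y\le(1+\mu)y^*$. Lemma~\ref{lem:default}(b) gives
\[2x_+\le2\eta\mu+\frac{2y}{n-1}\le o\Bigl(\frac1r\Bigr)+(1+o(1))\frac{y^*}{n}.\]
Thus $U\ge\kappa+2x_+$.

\medskip\noindent\textbf{Case 3: $x<\mu/2$ and $M>1-\mu$.}
By~\eqref{eq:M} we have $y<\mu$, so $d\le2\mu$. Again by~\eqref{eq:M}, the maximum $M$ is attained in coordinate~1. Let $\bu^0\in e$ have $u^0_1>1-\mu$. Put
\[\Delta=\max_{\bu\in e}\,(1-u_{(1)}-u_{(2)}),\qquad\Delta^*=\min\{1,4\Delta\}.\]
We will see that the standard mixture does better when $\Delta$ is large, that the gated cuts do better when $\Delta$ is small, and that the two effects cancel.

\smallskip\noindent\emph{The leader in the standard mixture.} No coordinate of $\bu^0$ other than the first reaches $\theta$. So $n(\theta)\le r$ for good parameters, by Lemma~\ref{lem:leader}.

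Let $I$ be the event that $\theta>\frac12-\Delta+2\mu$. If $I$ holds, then $\Delta>2\mu$, so a point attaining $\Delta$ is different from $\bu^0$. All coordinates of that point other than the first are at most $1-\Delta-\beta<\theta$. Hence $n(\theta)\le r-1$ if $t$ is good and $I$ holds. Since $\frac1{r-1}\ge\frac1r+\frac1{r^2}$, Lemma~\ref{lem:leader} allows us to take
\[h(t)=\bigl(1-(1-p)^{r-1}\bigr)\Bigl(\frac1r+\frac{\mathbf 1_I}{r^2}\Bigr),\qquad c=\frac2r\]
in Lemma~\ref{lem:gain}.

For $0\le\delta\le\frac16$, we have $\theta>\frac12-\delta$ whenever $z<3\delta$ or $\frac12-\delta<t\le\frac12$. This has probability at least $4\delta$. Also, $\theta>\frac13$ always holds. Therefore $\Pr[I]\ge\Delta^*-o(1)$. Moreover,
\[\E(1-p)^{r-1}\le\psi(r-1)+(1-s)^{r-1}=g+o(1/r).\]
It follows that
\begin{equation}\label{eq:std}
(1-g)\,\E h\ge\frac1r+\frac{\Delta^*-2-2\eps-o(1)}{r^2}.
\end{equation}

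\smallskip\noindent\emph{The leader in a gated cut.} If $z\ge\max\{\Delta,6\mu\}$, then all points pass the gate, $\theta\le\frac12-2\mu\le\beta$, and $t\ge\frac34>1-\beta$. So the parameters are good, and the leader wins with probability at least $(1-o(1))/r$. The gated cuts thus contribute at least $(1-\Delta^*-o(1))/r^2$ to $U$. The sum of this quantity and~\eqref{eq:std} is at least $\kappa$.

\smallskip\noindent\emph{The remaining terms.} In the standard mixture, a bad $t$ has $|t-\frac12|\le d$ or $z<d/\eta$. This has probability at most $2d/\eta$. Bad values of $t$ therefore account for at most $\frac2r\cdot\frac{2d}\eta=4\eta d$ of $\E h$. Let $D$ be the probability that the default wins in the standard mixture. By Lemma~\ref{lem:gain},
\[U\ge\kappa+(1-g)(G+D-4\eta d),\qquad G\ge(2.3\,x_+-1.8\,y)_+ .\]
Since $d\le y+(-x)_+$, inequality~\eqref{eq:goal} will follow from
\begin{equation}\label{eq:last}
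G+D\ge2.05\,x_++4\eta y .
\end{equation}

Let $n=n(\frac12-\eta y)\le r+3$. The top cuts with $z<y$ give $D\ge(y/\mu)\,\psi(n)$. If $n\le1/\mu$, then $D\ge1.7y$ by~\eqref{eq:psi}, and
\[G+D\ge0.9\,G+1.7\,y\ge2.07\,x_++0.08\,y ,\]
which gives~\eqref{eq:last}. If $n>1/\mu$, then $D\ge y/(\mu n)$. By Lemma~\ref{lem:default}(b), $x_+\le\eta y+y/(n-1)$. The right-hand side of~\eqref{eq:last} is then
\[O\Bigl(\eta y+\frac yn\Bigr)=O(\eta\mu r+\mu)\cdot\frac y{\mu n}=o(1)\cdot\frac{y}{\mu n}.\]
So~\eqref{eq:last} holds in this case too.
\end{proof}

\section{Sparcs Are Not Enough}\label{sec:sparc}

A \emph{sparc}~\cite{KKSTY04} is given by an order of the terminals and a threshold $\theta_a\in(0,1]$ for every terminal but the last. A point $\bu$ is assigned to the first terminal $a$ with $u_a\ge\theta_a$, or to the last terminal if there is none. We allow an arbitrary joint distribution of the order and the thresholds. This includes all mixtures of the Single Threshold, Independent Thresholds and Descending Thresholds schemes considered in~\cite{BHPZ26a}.

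\begin{proof}[Proof of Theorem~\ref{thm:sparc}]
Let $r$ be large, and take a distribution over sparcs of ratio $\alpha$ at rank $r$. Rename the terminals uniformly at random, and condition on the last terminal lying outside $[r]$. Since $k\ge r^4$, this multiplies the ratio by at most $1+O(r^{-3})$, which we absorb into $\alpha$. The terminals in $[r]$ are now exchangeable.

Write $\alpha=2-2\kappa$. We may assume that $\kappa\ge\frac1r-\frac2{r^2}$, as otherwise there is nothing to prove. Recall that a hyperedge of length $\frac12-x$ must be uncut with probability at least $\kappa+\alpha x$.

Call $a\in[r]$ \emph{low} if $\theta_a\le\frac12$, and let $\rho=\frac1{2(r-1)}$. Let $V$ be the probability that there is a low terminal. Let $P$ be the probability that there is a low terminal and the first one has threshold at most $\rho$.

\smallskip\noindent\emph{Two hyperedges.} The star $S$ has length $\frac12$. It is uncut exactly when terminal~1 is the first low terminal. Hence $V\ge r\kappa$, and in particular $\alpha=2-O(1/r)$.

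Next consider the $r$ points $\bv^j=\frac12\be_j+\rho\sum_{a\in[r]\setminus\{j\}}\be_a$, for $j\in[r]$. They form a hyperedge of length $1-r\rho=\frac12-\rho$. If $j$ is the first low terminal, then $\bv^j$ is assigned to $j$, and the other points can be assigned to $j$ only if $\theta_j\le\rho$. Hence $1-V+P\ge\kappa+\alpha\rho$. Combining the two inequalities,
\begin{equation}\label{eq:sparc}
(r+1)\,\kappa\le1-\alpha\rho+P .
\end{equation}
It remains to bound $P$.

\smallskip\noindent\emph{Thresholds near $\frac12$.} Let $m=\lceil\sqrt r\,\rceil$ and $x=\rho/(2m)$. Let $F$ be the event that all of the following hold:
\begin{itemize}
\item $\frac12-x<\theta_1\le\frac12+x$;
\item if $\theta_2\le\frac12-x$, then terminal~1 precedes terminal~2;
\item terminal~1 precedes every $j\in\{3,\dots,r\}$ with $\theta_j\le\rho$.
\end{itemize}
Consider the hyperedge formed by the $r$ points
\[\be_1,\qquad(\tfrac12+x)\be_1+(\tfrac12-x)\be_j\quad(2\le j\le r-1),\qquad(\tfrac12+x)\be_1+(\rho-x)\be_2+\rho\sum_{j=3}^r\be_j .\]
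It has length $\frac12-x$. If it is uncut, then all its points are assigned to terminal~1. In that case either $F$ holds, or terminal~1 is the first terminal of $[r-1]$ whose threshold is at most $\frac12-x$. The latter event has probability at most $\frac1{r-1}$. So
\begin{equation}\label{eq:F}
\Pr[F]\ge\kappa+\alpha x-\frac1{r-1}\ge\alpha x-O(r^{-2}).
\end{equation}

\smallskip\noindent\emph{Short hyperedges.} For $i\in[m]$ let
\[\bq^i=(\tfrac12-x)\be_1+c_i\be_2+2(i-1)x\sum_{j=3}^r\be_j,\qquad c_i=\tfrac12-x-2(r-2)(i-1)x .\]
Here $\rho-x\le c_i\le\frac12-x$, and the coordinates of $\bq^i$ sum to $1-2x$. The points $\bq^i+2x\be_j$, for $j\in[r]\setminus\{2\}$, form a hyperedge $D_i$ of length $2x$. In all these points, coordinates $3,\dots,r$ are at most $\rho$.

If $F$ holds, then every $D_i$ is cut, because $\bq^i+2x\be_1$ is assigned to terminal~1 and the other points of $D_i$ are not.

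Let $Q$ be the event that the first low terminal is some $j\ge3$ with $\theta_j\le\rho$. By exchangeability, $\Pr[Q]=(1-\frac2r)P$. If $Q$ holds, let $i=\lceil\theta_j/(2x)\rceil\le m$. No coordinate of $\bq^i+2x\be_j$ exceeds $\frac12$, so this point is assigned to $j$. In the other points of $D_i$, coordinate $j$ is below $\theta_j$. So $D_i$ is cut.

The number of cut hyperedges among $D_1,\dots,D_m$ is therefore at least $(m-1)\mathbf 1_F+\mathbf 1_Q$. Its expectation is at most $2\alpha xm=\alpha\rho$. By~\eqref{eq:F},
\[\Bigl(1-\frac2r\Bigr)P\le\alpha\rho-(m-1)\alpha x+O(m/r^2)=\frac{\alpha\rho}2+O(r^{-3/2}).\]
Since $\alpha\rho=\frac1r+O(r^{-2})$, inequality~\eqref{eq:sparc} becomes $(r+1)\kappa\le1-\frac1{2r}+O(r^{-3/2})$. Thus $\kappa\le\frac1r-\frac3{2r^2}+O(r^{-5/2})$, which is the claimed bound on $\alpha=2-2\kappa$.
\end{proof}

\section{Concluding Remarks and Further Directions}\label{sec:concl}

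Large rank is more tractable than rank $2$ for a specific reason. A graph edge can be subdivided, so infinitesimal edges determine the ratio, and they must be balanced over the whole simplex. At large rank the short hyperedges have constant slack, and the ratio is decided by hyperedges of length close to $\frac12$.

\paragraph{Graphs.} The optimal ratio for $r=2$, and whether sparcs attain it, remain the central open problems. Gates on $u_{(1)}+u_{(2)}$ are not among the families used in~\cite{BHPZ26a}. It would be interesting to add them to a computational search.

\paragraph{The Second-Order Term.} At rank $r$, the optimal ratio exceeds $2-\frac2r$ by an amount between $0$ and $(2+o(1))/r^2$. We do not know the correct coefficient. We also made no attempt to optimize the constant $100$ in Theorem~\ref{thm:all}.

\paragraph{Other Families of Cuts.} Theorem~\ref{thm:sparc} does not cover general convex cuts, or the Generalized Kleinberg-Tardos schemes of~\cite{BHPZ26a}. Are these families also insufficient at large rank?

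\appendix
\section{The LP Relaxation of Hypergraph Multiway Cut}\label{app:LP}

The relaxation~\cite{CE11,EVW13} places each vertex $v$ at a point $\bu^v\in\Delta_k$, with terminal $a$ at $\be_a$, and minimizes
\[\sum_{e\in E}w_e\Bigl(1-\sum_{a=1}^kb_{e,a}\Bigr)\qquad\text{subject to}\qquad b_{e,a}\le u^v_a\quad(v\in e\in E,\ a\in[k]).\]
At an optimum each hyperedge pays its weight times its length. An integral placement pays exactly the weight of the cut hyperedges. For $r=2$ this is the relaxation of~\cite{CKR00}. Applying a scheme of ratio $\alpha$ to an optimal solution gives a multiway cut whose expected weight is at most $\alpha$ times the optimum.

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
For hypergraphs the upper bound is Theorem~\ref{thm:all}. The lower bound is due to Ene, Vondr\'ak, and Wu~\cite{EVW13}, and we recall why it holds at rank $r$.

Take $k=r$ and the $r$ stars $\{\be_a\}\cup\{\frac12(\be_a+\be_j):j\ne a\}$, each of weight~1. The LP value is at most $r/2$. Any two stars share a vertex and contain different terminals, so at most one star is uncut. The integrality ratio is thus at least $2-\frac2r$. It is shown in~\cite{EVW13} that, for a Min-CSP that contains the cut predicate on two variables, an integrality ratio $\sigma$ of the basic LP implies hardness $\sigma-\eps$ under UGC for the same Min-CSP, for every $\eps>0$. For the cut predicates on at most $r$ variables, with pinned terminals, the basic LP is equivalent to the one above.

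The node-weighted problem is handled by the usual reductions, which preserve the parameter $r$. Given a graph, turn each edge into a vertex, merge the edges at each terminal into one terminal, and turn each other node into the hyperedge formed by its incident edges. The rank is at most the maximum degree. Conversely, given a hypergraph of rank $r\ge3$, turn each hyperedge into a node of the same weight. Replace each vertex by a path of nodes of prohibitive weight, with one path node joined to each hyperedge that contains the vertex. Attach each terminal to an end of its path. The resulting graph has maximum degree at most $r$. Both reductions preserve the costs of solutions.
\end{proof}

\end{document}
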